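\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}

\title[On Zanello's unimodality theorem]{On Zanello's unimodality theorem\\for differences of $q$-binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zanello proved that $\binom{b+c}{b}_q-\binom{a+d}{d}_q$ has nonnegative and unimodal coefficients whenever $ad=bc$, $a\le b,c$, and $a\le 3$. We give a short elementary proof, which treats all of these cases at once and needs no numerical checks. Its main step is to show, by means of a second-order differential operator, that a certain substitution in symmetric polynomials is injective.
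\end{abstract}

\maketitle

\section{Introduction}

In connection with his $q$-analog of the Foulkes conjecture \cite{Ber}, F. Bergeron asked how two $q$-binomial coefficients of the same degree compare. Recall that
$$\binom{m+n}{m}_q=\prod_{i=1}^m\frac{1-q^{n+i}}{1-q^i}$$
is the generating function, by size, of the partitions that fit in an $m\times n$ rectangle. Bergeron's question is whether, of two rectangles with equal area, the thinner one always has the smaller generating function, coefficient by coefficient. Zanello \cite{Za} proposed the following stronger statement, where \emph{unimodal} means first weakly increasing and then weakly decreasing.

\begin{conjecture}[\cite{Za}]\label{conj}
Let $a,b,c,d$ be positive integers with $ad=bc$ and $a\le b,c$. Then
$$\binom{b+c}{b}_q-\binom{a+d}{d}_q$$
has nonnegative and unimodal coefficients.
\end{conjecture}

The main result of \cite{Za} is that the conjecture holds for $a\le 3$. There, the case $a=2$ is deduced from the strict unimodality theorem of Pak and Panova \cite{PP}. The case $a=3$ is obtained by matching several families of terms in Zeilberger's KOH identity \cite{Zei}. Both arguments leave some exceptional values to be checked directly.

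A second approach goes through the Foulkes--Howe map for binary forms, which Abdesselam and Chipalkatti \cite{AC} used for $a=2$. Raicu, Sam, Weyman, and Yang \cite[Theorem 1.4]{RSWY} proved that this map always has maximal rank. Their proof is a hypercohomology computation, based on a derived version of Hermite reciprocity. Gangl, Guti\'errez, and Szwej \cite{GGS} observed that this theorem gives Conjecture \ref{conj} whenever $a$ divides $b$ or $c$. They also identified the dual of the Foulkes--Howe map with the \emph{$k$-fold map}, which repeats each variable of a symmetric polynomial $k$ times, and so deduced the injectivity of the latter from \cite{RSWY}.

In this note we prove directly that the $k$-fold map is injective, in a range that contains every nontrivial case of Zanello's theorem. An element of least degree in the kernel must satisfy two differential equations, and reading off one coefficient leads to a contradiction. We use none of the results above, but only the chain rule and the basic fact about weights of $\mathfrak{sl}_2$-modules. The same argument gives Conjecture \ref{conj} for any $a$, provided that $a$ divides $b$ and $c\ge\lfloor (a+1)^2/4\rfloor$. For $a\ge 4$ this is weaker than what follows from \cite{RSWY}, so what we contribute is the proof and not the statement.

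\section{Proof of the conjecture for $a\le 3$}

Let $V(m,n)$ be the space of symmetric polynomials over $\C$ in $m$ variables that have degree at most $n$ in each variable. The monomial symmetric polynomials show that its Hilbert series, with respect to total degree, is $\binom{m+n}{m}_q$.

Fix positive integers $a,c,k$, and put $b=ka$ and $d=kc$. Split $\{1,\dots,d\}$ into $c$ blocks $I_1,\dots,I_c$ of size $k$. The \emph{$k$-fold map}
$$\rho\colon V(d,a)\longrightarrow V(c,b)$$
substitutes $z_i=y_r$ in $P(z_1,\dots,z_d)$, for all $r$ and all $i\in I_r$.

Write $\pd_i=\pd/\pd z_i$. For $P$ symmetric, $i\ne j$, and $I\subseteq\{1,\dots,d\}$, set
$$T_{ij}P=\frac{z_i\pd_iP-z_j\pd_jP}{z_i-z_j},\qquad
T_IP=k\sum_{i\in I}z_i\pd_i^2P-\sum_{\substack{i,j\in I\\ i\ne j}}T_{ij}P,$$
where the last sum is over ordered pairs. The numerator of $T_{ij}P$ is antisymmetric in $z_i$ and $z_j$. Hence $T_{ij}P=T_{ji}P$ is a polynomial, whose degree in each variable is at most that of $P$. It follows that the two operators
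$$D=\pd_1+\dots+\pd_d\qquad\text{and}\qquad T=T_{\{1,\dots,d\}}$$
map $V(d,a)$ to itself. Both of them lower the total degree.

We first compute what happens to $T_I$ when the variables indexed by $I$ are made equal. Notice that the last term in the formula below vanishes if $n=k$, and also if $y=0$. These are the two cases we will use.

\begin{lemma}\label{cluster}
Let $P$ be symmetric, let $|I|=n\ge1$, and denote by a bar the substitution $z_i=y$ for all $i\in I$. Then, for any $i\in I$, we have $\pd_y\overline P=n\,\overline{\pd_iP}$ and
$$\overline{T_IP}=y\,\pd_y^2\overline P-(n-1)\,\pd_y\overline P+n(k-n)\,y\,\overline{\pd_i^2P}.$$
\end{lemma}

\begin{proof}
By symmetry, $G=\overline{\pd_iP}$, $A=\overline{\pd_i^2P}$, and $B=\overline{\pd_i\pd_jP}$ do not depend on the choice of distinct $i,j\in I$. (Put $B=0$ if $n=1$.) The chain rule gives
$$\pd_y\overline P=nG\qquad\text{and}\qquad \pd_y^2\overline P=nA+n(n-1)B.$$
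Applying $\pd_i$ to $(z_i-z_j)T_{ij}P=z_i\pd_iP-z_j\pd_jP$ and then substituting, we get $\overline{T_{ij}P}=G+y(A-B)$. Therefore
$$\overline{T_IP}=knyA-n(n-1)\bigl(G+y(A-B)\bigr),$$
which rearranges to the stated formula.
\end{proof}

\begin{proposition}\label{inj}
If $c\ge\lfloor (a+1)^2/4\rfloor$, then $\rho$ is injective.
\end{proposition}

\begin{proof}
We begin by checking that $D$ and $T$ preserve $\ker\rho$. Let $\rho(P)=0$. By Lemma \ref{cluster} with $n=k$, we have $\rho(\pd_iP)=0$ for every $i$, and $\rho(T_{I_r}P)=0$ for every block $I_r$. If $i\in I_r$ and $j\in I_t$ with $r\ne t$, then
$$(y_r-y_t)\,\rho(T_{ij}P)=y_r\,\rho(\pd_iP)-y_t\,\rho(\pd_jP)=0,$$
so $\rho(T_{ij}P)=0$ as well. Summing, we obtain $\rho(DP)=\rho(TP)=0$.

Now suppose that $\ker\rho\ne0$, and choose a nonzero $P\in\ker\rho$ of least total degree. Then
$$DP=0\qquad\text{and}\qquad TP=0.$$
The first equation says that $P$ is unchanged when the same constant is added to all the variables.

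Let $n$ be the largest integer such that $P$ is nonzero at some point of $\C^d$ with $n$ equal coordinates, and put $m=d-n$. We have $m\ge1$, because $\rho(P)=0$ implies $P(y,\dots,y)=0$. By symmetry and translation invariance,
$$R(z_1,\dots,z_m)=P(z_1,\dots,z_m,0,\dots,0)$$
is a nonzero symmetric polynomial. It vanishes at $z_1=0$, by the maximality of $n$. Thus
$$R=(z_1\cdots z_m)^s\,Q,$$
where $1\le s\le a$, $z_1$ does not divide $Q$, and $Q$ has degree at most $a-s$ in each variable.

We determine $n$ in terms of $s$. Let $J=\{1,\dots,m\}$ and $I=\{m+1,\dots,d\}$, and set $z_i=0$ for all $i\in I$ in the equation
$$0=TP=T_JP+T_IP-2\sum_{i\in I,\ j\in J}T_{ij}P.$$
Then $T_JP$ becomes $T_JR$, and each $T_{ij}P$ in the last sum becomes $\pd_jR$. Also, in the notation of Lemma \ref{cluster}, $DP=0$ gives $\pd_y\overline P=-\sum_{j\in J}\pd_j\overline P$. So, by that lemma with $y=0$, $T_IP$ becomes $(n-1)\sum_{j\in J}\pd_jR$. Altogether,
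\begin{equation}\label{ode}
T_JR=(n+1)\sum_{j\in J}\pd_jR.
\end{equation}
For $j\ne1$, the polynomials $\pd_jR$ and $z_j\pd_j^2R$ are divisible by $z_1^s$. So is $T_{ij}R$ for all distinct $i,j\in J$, since $z_1^s$ divides its numerator and is coprime to its denominator. Hence (\ref{ode}) reduces to
$$kz_1\pd_1^2R\equiv(n+1)\,\pd_1R\pmod{z_1^s}.$$
Comparing the coefficients of $z_1^{s-1}$ gives $ks(s-1)=(n+1)s$, that is,
\begin{equation}\label{ns}
n+1=k(s-1).
\end{equation}

Finally, $Q$ is nonzero and has degree at most $a-s$ in each variable, so it cannot vanish on the whole grid $\{1,\dots,a-s+1\}^m$. Therefore $P$ is nonzero at some point whose $d$ coordinates all lie in $\{0,1,\dots,a-s+1\}$. By the maximality of $n$, each of these $a-s+2$ values occurs at most $n$ times. Using (\ref{ns}), we conclude that
$$kc=d\le n(a-s+2)<k(s-1)(a-s+2)\le k\left\lfloor\frac{(a+1)^2}{4}\right\rfloor,$$
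where the last inequality holds because the integers $s-1$ and $a-s+2$ have sum $a+1$. This contradicts the hypothesis on $c$.
\end{proof}

To pass from injectivity to unimodality, we need the following standard fact \cite[\S7.2]{Hum}. If $W$ is a finite-dimensional $\mathfrak{sl}_2(\C)$-module and $W_j$ is its subspace of weight $j$, then
\begin{equation}\label{sl2}
\dim W_{-j}=\dim W_j\ge\dim W_{j+2}\qquad\text{for all integers } j\ge0.
\end{equation}

\begin{theorem}
Conjecture \ref{conj} holds for $a\le3$. It also holds for any $a$, if $a$ divides $b$ and $c\ge\lfloor(a+1)^2/4\rfloor$.
\end{theorem}

\begin{proof}
Let $a\le 3$. If $b=a$ or $c=a$, then the two $q$-binomial coefficients coincide and there is nothing to prove. Otherwise, $b$ and $c$ are both at least $a+1\ge(a+1)^2/4$. Moreover, $a$ divides $bc$ and is either $1$ or a prime, so after possibly exchanging $b$ and $c$, it divides $b$. Thus it is enough to prove the second assertion.

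Write $b=ka$, so that $d=kc$. On any space $V(m,n)$, consider the operators
$$D=\sum_i\pd_i,\qquad E=\sum_i\,(nz_i-z_i^2\pd_i),\qquad H=ED-DE.$$
In one variable we have $Dz^j=jz^{j-1}$, $Ez^j=(n-j)z^{j+1}$, and $Hz^j=(2j-n)z^j$. Hence these operators make $V(m,n)$ an $\mathfrak{sl}_2(\C)$-module, in which the homogeneous polynomials of degree $i$ have weight $2i-mn$.

By the chain rule and the equality $b=ka$, the map $\rho\colon V(d,a)\to V(c,b)$ commutes with $D$ and $E$. Its cokernel $W$ is therefore an $\mathfrak{sl}_2(\C)$-module. Since $\rho$ preserves degrees and is injective by Proposition \ref{inj}, we have
$$\binom{b+c}{b}_q-\binom{a+d}{d}_q=\sum_{i=0}^{bc}\bigl(\dim W_{2i-bc}\bigr)\,q^i.$$
These coefficients are nonnegative, and they are unimodal by (\ref{sl2}).
\end{proof}

\section{Acknowledgements}

Several ideas in this note come from earlier work. The map $\rho$, its equivariance, and the deduction of unimodality from its injectivity are in \cite{GGS}, where earlier appearances of the map are also traced. The operator $T$ is a standard operator of Calogero--Moser type from the theory of Jack polynomials, taken at the parameter $-k$. It is known that such operators preserve ideals of polynomials vanishing on clusters of equal variables \cite{FJMM,KMSV,Fei}, and the first paragraph of the proof of Proposition \ref{inj} is an instance of this. Passing to an element of least degree is the usual singular vector argument of representation theory. Vanishing orders like the one in (\ref{ns}) appear for Jack polynomials in \cite{BGS}. I have not seen these ideas used before to prove the injectivity of $\rho$.

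\end{document}
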